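\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
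\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Classifying Generalized Spectrally Closed Graph Classes\\ by Odd Cycles and Four-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Tang asked for which finite families $\cF$ the class $\Forb(\cF)$ is generalized spectrally closed. We answer this for all families of connected graphs that include no tree of diameter at most four: the closed classes form an explicit list, indexed by the finite subsets of $\{4\}\cup\{3,5,7,\ldots\}$. We also prove that $\Forb(H)$ is closed if and only if $H$ has at most three vertices, and that every proper closed hereditary class has at most $2^{(1/4+o(1))n^2}$ members of order $n$, a bound attained by the split graphs. The main step shows that, modulo rational combinations of graphs of large girth, the generalized spectrum records only the numbers of $4$-cycles and of short odd closed walks.
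\end{abstract}

\noindent\textbf{Keywords:} hereditary class; generalized spectrum; girth; graph cover; split graph.

\noindent\textbf{Mathematics Subject Classification (2020):} 05C50; 05C75.

\section{Introduction}

Graphs are finite, nonempty and simple, while multigraphs may have loops and parallel edges. We use $G+H$ for the disjoint union, $kG$ for the union of $k$ copies of $G$, and $G\vee H$ for the join. Cycles in a graph need not be induced, and $c_4(G)$ is the number of $4$-cycles of $G$. Forests have infinite girth. A graph is \emph{unicyclic} if it is connected and has exactly one cycle, and the \emph{stars} are the graphs $K_{1,k}$ with $k\ge0$. With $A=A(G)$ the adjacency matrix, $\one$ the all-ones vector and $J=\one\one^\top$, put
\[
 p_r(G):=\tr A^r,\qquad q_r(G):=\one^\top A^r\one\qquad(r\ge0).
\]

We write $G\sim H$ if $G$ and $H$ are \emph{generalized cospectral}, meaning that they have the same adjacency spectrum and so do $\overline G$ and $\overline H$. A class is \emph{generalized spectrally closed} if it is a union of $\sim$-classes; \emph{spectrally closed} refers in the same way to ordinary cospectrality. The graphs with no induced subgraph in a family $\cF$ form the hereditary class $\Forb(\cF)$.

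Xiang \cite{Xiang} proved that the generalized spectrum determines almost every graph. Much less is known about the structural properties that it determines for \emph{every} graph. Wang and Tang \cite[Problem~1.1]{WangTang} posed this question for hereditary properties.

\begin{problem}[Wang--Tang]\label{prob}
Determine the finite families $\cF$ such that $\Forb(\cF)$ is generalized spectrally closed.
\end{problem}

They gave a sufficient condition, the existence of a suitable linear combination of traces of words in $A(G)$ and $A(\overline G)$, and used it to show that threshold graphs and chain graphs form closed classes. Li \cite{Li} proved their conjecture that the split graphs form a closed class for which the condition fails. Negative results have come from constructions adapted to particular properties, such as the clique number, the chromatic number \cite{EtesamiHaemers}, or being a tree \cite{Faux}. Our aim is a condition that is both necessary and sufficient. It is stated in terms of the following classes.

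\begin{definition}\label{def:Z}
Let $\Lambda:=\{4\}\cup\{3,5,7,\ldots\}$. Let $\cZ_4$ be the class of graphs with no $4$-cycle. For odd $j\ge3$, let $\cZ_j$ be the class of graphs that have no $j$-cycle and in which every shorter odd cycle is a component. For $T\subseteq\Lambda$, put $\cZ_T:=\bigcap_{j\in T}\cZ_j$; thus $\cZ_\emptyset$ is the class of all graphs.
\end{definition}

For $j\in\Lambda$, the cycle $C_j$ lies in $\cZ_T$ exactly when $j\notin T$, so these classes are distinct. A minimal graph outside $\cZ_j$ is connected, has a cycle, and has at most $j$ vertices. Hence every $\cZ_T$ with $T$ finite does occur in part~(i) of our main theorem.

\begin{theorem}\label{thm:main}
Let $\cF$ be a finite family of connected graphs.
\begin{enumerate}
\item Suppose that no member of $\cF$ is a tree of diameter at most four. Then $\Forb(\cF)$ is generalized spectrally closed if and only if it equals $\cZ_T$ for a finite set $T\subseteq\Lambda$.
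\item Suppose that no member of $\cF$ is a star. Then $\Forb(\cF)$ is spectrally closed if and only if it equals $\cZ_T$ for a finite set $T\subseteq\Lambda\setminus\{4\}$.
\end{enumerate}
\end{theorem}

The method also applies to infinite families, and gives two results that need no assumption on the forbidden graphs.

\begin{theorem}\label{thm:second}
The following statements hold.
\begin{enumerate}
\item Let $\cF$ be any family of connected graphs of minimum degree at least two. Then $\Forb(\cF)$ is generalized spectrally closed if and only if, for some $g\in\{3,5,\ldots,\infty\}$, it is the class of graphs with no odd cycle shorter than $g$, or the intersection of that class with $\cZ_4$.
\item For a graph $H$, the class $\Forb(H)$ is generalized spectrally closed if and only if $H$ has at most three vertices.
\item A generalized spectrally closed hereditary class other than the class of all graphs has at most $2^{(1/4+o(1))n^2}$ members with vertex set $\{1,\ldots,n\}$.
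\end{enumerate}
\end{theorem}

By Li's theorem, the split graphs attain the bound in (iii), as do the bipartite graphs. We also show that the only generalized spectrally closed hereditary class containing all planar graphs, or all chordal graphs, is the class of all graphs (Corollary~\ref{cor:universal}).

These results rest on an exact description of the generalized spectrum modulo graphs of large girth.

\begin{theorem}\label{thm:stable}
Let $R\ge4$ be an integer. For graphs $G$ and $H$, the following are equivalent.
\begin{enumerate}
\item $c_4(G)=c_4(H)$, and $p_j(G)=p_j(H)$ for all odd $j\le R$.
\item $kG+X\sim kH+Y$ for some $k\ge1$ and some graphs $X,Y$ of girth greater than $R$.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{thm:stable}, we consider an arbitrary additive invariant of the generalized spectrum that vanishes at large girth. No continuity is available, since the invariant could depend on the arithmetic of the eigenvalues. Relations between abelian covers show that, as a function of the entries of a matrix, its eigenvalue part has vanishing finite differences of order $R+1$. That part is therefore a polynomial, and orthogonal invariance identifies it.

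For Theorem~\ref{thm:main}, a folding argument first shows that the class contains all graphs of large girth. Theorem~\ref{thm:stable} then trades any graph for a linear combination of cycles. The coefficients turn out to be nonnegative, so membership in the class is decided by the cycles it contains. We begin with these coefficients.

\section{A Chebyshev criterion for the classes $\cZ_j$}

For a graph or multigraph $G$, let
\[
 s(G):=(p_0,p_1,\ldots;\,q_0,q_1,\ldots)\in\mathbb S:=\Q^{\mathbb N}\times\Q^{\mathbb N}.
\]
Then $s(G+H)=s(G)+s(H)$. For graphs, the identity
\[
 \det(xI+A-J)=\det(xI+A)\bigl(1-\one^\top(xI+A)^{-1}\one\bigr)
\]
gives the standard fact that $G\sim H$ if and only if $s(G)=s(H)$. Counting closed walks of length four gives
\begin{equation}\label{eq:c4}
 8c_4=p_4-2q_2+q_1.
\end{equation}

Let $D_d$ be the polynomial with $D_d(\zeta+\zeta^{-1})=\zeta^d+\zeta^{-d}$. For odd $d$, it is an odd monic polynomial of degree $d$. With $\mu$ the M\"obius function, define
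\[
 m_4(G):=2c_4(G),\qquad
 m_j(G):=\frac1j\sum_{d\mid j}\mu(j/d)\tr D_d(A)\quad(j\ge3\text{ odd}).
\]
For odd $j$, the parameter $m_j$ is a rational combination of $p_3,p_5,\ldots,p_j$ in which $p_j$ has coefficient $1/j$.

The next proof uses a variant of the Ihara--Bass determinant formula \cite{Bass}. The matrix $I-zA+z^2I$ appearing in it, and the associated positivity, are familiar from Hilbert series of preprojective algebras \cite{EtingofEu}.

\begin{theorem}\label{thm:cheb}
Let $j\in\Lambda$. For every graph $G$, the number $m_j(G)$ is a nonnegative integer, and it is zero if and only if $G\in\cZ_j$. Moreover, $m_j(C_j)=2$ and $m_j(C_\ell)=0$ for $\ell\ne j$.
\end{theorem}

\begin{proof}
The case $j=4$ is clear, so let $j$ be odd. By additivity we may assume that $G$ is connected. If $G$ has no odd cycle of length at most $j$, then $G\in\cZ_j$ and $m_j(G)=0$. If $G=C_\ell$, then $\tr D_d(A)$ is $2\ell$ when $\ell\mid d$ and zero otherwise, which gives the stated values.

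In the remaining case, $G$ is not a cycle and has a shortest odd cycle $Z$ of length $g\le j$. Thus $G\notin\cZ_j$, and we must show that $m_j(G)$ is a positive integer. Let $\pi$ send each vertex of $Z$ to its successor in a fixed cyclic order, and each other vertex to a neighbor closer to $Z$. Then $\pi(\pi(v))\ne v$ for all $v$. An \emph{arc} is an ordered pair of adjacent vertices. Let $B$ be the $0$--$1$ matrix on arcs that allows $(u,v)$ to be followed by any $(v,w)$, except that $(u,\pi(u))$ may not be followed by $(\pi(u),u)$.

Let $U$ be the vertex-by-arc incidence matrix of tails, $W$ the arc-by-vertex incidence matrix of heads, and $N$ the matrix of excluded transitions. Then
\[
 B=WU-N,\qquad UW=A,\qquad UNW=I,\qquad N^2=0,
\]
the last because $\pi(\pi(v))\neq v$. As $I+zN$ has determinant one and inverse $I-zN$,
\[
 \det(I-zB)=\det\bigl(I-zU(I-zN)W\bigr)=\det(I-zA+z^2I).
\]
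Writing each eigenvalue of $A$ as $\zeta+\zeta^{-1}$, we get $\tr B^d=\tr D_d(A)$ for $d\ge1$. By M\"obius inversion, $m_j(G)$ counts, up to rotation, the primitive closed walks of length $j$ in the digraph of $B$. Here primitive means not a repetition of a shorter closed walk.

Since $Z$ is induced and $G\ne Z$, some $v\in V(Z)$ has a neighbor $w\notin V(Z)$. Let $v^-$ be the predecessor of $v$ on $Z$. Start at $v$, go once around $Z$, and then make $(j-g)/2$ excursions, alternating between $vwv$ and $vv^-v$ and beginning with $vwv$. The only reversals in this cyclic walk are the excursions themselves, and they are allowed because $\pi(v)\notin\{w,v^-\}$. The arc $(v,\pi(v))$ is used exactly once, so the walk is primitive. Hence $m_j(G)>0$.
\end{proof}

\begin{corollary}\label{cor:sufficient}
Every $\cZ_T$ is generalized spectrally closed. It is spectrally closed if $4\notin T$.
\end{corollary}

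This proves the ``if'' parts of Theorems~\ref{thm:main} and~\ref{thm:second}(i).

\section{Rational relations between lifts}

From now on, \emph{closed} means hereditary and generalized spectrally closed. A class is \emph{additive} if it contains all disjoint unions of its members. This holds for $\Forb(\cF)$ whenever the members of $\cF$ are connected.

\begin{lemma}\label{lem:span}
Let $\cC$ be an additive closed class. If $G$ is a graph and $s(G)$ lies in the rational span of $\{s(H):H\in\cC\}$, then $G\in\cC$.
\end{lemma}

\begin{proof}
Clearing denominators and moving the negative terms gives $kG+X\sim Y$ with $k\ge1$ and $Y\in\cC$. So $kG+X$, and hence $G$, belongs to $\cC$.
\end{proof}

Let $Y$ be a multigraph with a fixed orientation of its edges. Walks may traverse edges in either direction. In particular, a loop has two directions and contributes $2$ to the diagonal of $A(Y)$. Let $\Gamma$ be a finite abelian group, let $\alpha:E(Y)\to\Gamma$, and let $\Delta\le\Gamma$. The \emph{lift} $Y_\Delta$ has vertex set $V(Y)\times\Gamma/\Delta$. For each edge $e$ from $u$ to $v$ and each $x\in\Gamma/\Delta$, it has an edge from $(u,x)$ to $(v,x+\alpha(e))$. Its \emph{degree} is $[\Gamma:\Delta]$. The \emph{voltage} of a walk in $Y$ is the signed sum of the values of $\alpha$ along it.

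The following relation is the abelian case of Artin induction \cite{Serre}. The use of relations between permutation characters to produce isospectral covers is due to Sunada \cite{Sunada}.

\begin{lemma}\label{lem:artin}
There are rational numbers $b_\Delta$, indexed by the cyclic subgroups of $\Gamma$ and independent of $Y$ and $\alpha$, such that $s(Y)=\sum_\Delta b_\Delta\,s(Y_\Delta)$.
\end{lemma}

\begin{proof}
By downward recursion on the cyclic subgroups, choose integers $a_\Delta$ with $\sum_{\Delta\supseteq\Delta_0}a_\Delta=1$ for every cyclic $\Delta_0$. Then $\sum_{\Delta\ni x}a_\Delta=1$ for every $x\in\Gamma$; in particular, $\sum_\Delta a_\Delta=1$. Each walk in $Y$ has $[\Gamma:\Delta]$ lifts to $Y_\Delta$, and the lifts of a closed walk are closed exactly when its voltage lies in $\Delta$. So $b_\Delta:=a_\Delta/[\Gamma:\Delta]$ works in every coordinate.
\end{proof}

\begin{lemma}\label{lem:girth}
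If $Y$ has girth $r$, then $Y_\Delta$ has girth at least $r$. For finite $r$, equality requires that $\Delta$ contain the voltage of an $r$-cycle of $Y$. Every multigraph has iterated lifts of arbitrarily large girth.
\end{lemma}

\begin{proof}
A cycle of $Y_\Delta$ projects to a closed walk without backtracking whose voltage lies in $\Delta$. This walk contains a cycle. It therefore has length at least $r$, and is an $r$-cycle if its length is $r$. For the last assertion, take $\Gamma=\Z_2^{E(Y)}$, let $\alpha(e)$ be the basis vector of $e$, and put $\Delta=0$. This increases the girth whenever it is finite.
\end{proof}

\begin{lemma}\label{lem:circular}
Let $\ell$ be an odd prime and $G$ a graph of girth at least $\ell$. Then $s(G)$ is a rational combination of vectors $s(G')$, where each $G'$ has girth at least $\ell$ and admits a homomorphism to $C_\ell$.
\end{lemma}

\begin{proof}
Orient $G$ and choose a maximal spanning forest $F$. Let $\Gamma\le\Z_\ell^{E(G)}$ be the group of circulations. Put $\alpha(e)=0$ for $e\in F$; otherwise let $\alpha(e)$ be the circulation on the fundamental cycle of $e$ with value $1$ on $e$. By Lemmas~\ref{lem:artin} and~\ref{lem:girth}, it suffices to map $G_\Delta$ to $C_\ell$ for each $\Delta=\langle c\rangle$.

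There are signs $\sigma_e\in\{\pm1\}$ with $\sum_e\sigma_ec_e=0$. This is trivial for $c=0$. Otherwise the support of $c$ contains a cycle, so it has at least $\ell$ edges, and the sum of the sets $\{c_e,-c_e\}$ is all of $\Z_\ell$ by the Cauchy--Davenport theorem.

The homomorphism $\lambda(x):=\sum_e\sigma_ex_e$ vanishes on $\Delta$. Choose $\eta:V(G)\to\Z_\ell$ with $\eta(v)-\eta(u)=\sigma_e$ whenever $e\in F$ is directed from $u$ to $v$. Then $\lambda(\alpha(e))=\sigma_e+\eta(u)-\eta(v)$ for every edge $e$ from $u$ to $v$. Hence the function $(v,x)\mapsto\eta(v)+\lambda(x)$ changes by $\pm1$ along every edge of $G_\Delta$.
\end{proof}

\section{From unicyclic graphs to graphs of large girth}

The next lemma is a form of the matrix congruence construction of Godsil and McKay \cite{GodsilMcKay}. Throughout this section, $G$ and $G'$ have independent sets $L$ and $L'$ such that $G-L$ and $G'-L'$ are the same graph on a set $W$. For $x,y\in W$, let $\nu_L(x,y)$ be the number of vertices of $L$ adjacent to both $x$ and $y$, and define $\nu_{L'}$ likewise.

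\begin{lemma}\label{lem:gram}
If $|L|=|L'|$ and $\nu_L=\nu_{L'}$ on $W\times W$, then $G\sim G'$.
\end{lemma}

\begin{proof}
Let $N$ and $N'$ be the $W\times L$ and $W\times L'$ incidence matrices. Then $NN^\top=N'N'^\top$, and comparing diagonals gives $N\one=N'\one$. The Gram matrices thus remain equal after the row $\one^\top$ is appended to both. So some orthogonal $Q$ satisfies $NQ=N'$ and $\one^\top Q=\one^\top$. The matrix $\diag(I,Q)$ fixes $\one$ and conjugates $A(G)$ to $A(G')$, whence $s(G)=s(G')$.
\end{proof}

For $n\ge3$, let $S_n$ be $K_n$ with every edge subdivided once. Let $T_n$ be the tree obtained from $K_{1,n}$ by attaching $n-2$ new leaves to each of its leaves. Lemma~\ref{lem:gram}, with $NN^\top=J+(n-2)I$, gives
\begin{equation}\label{eq:subdivision}
 S_n+\tbinom{n-1}{2}K_1\sim T_n.
\end{equation}

An \emph{extension} of a graph is obtained by successively adding zero or more vertices, each of degree at most one when it is added. A graph is \emph{safe} for a class $\cC$ if all its extensions lie in $\cC$. We write $G/L$ for the graph in which $L$ is replaced by one vertex adjacent to all neighbors of $L$.

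\begin{lemma}\label{lem:exchange}
Let $\cC$ be a closed class.
\begin{enumerate}
\item Suppose that $\nu_L(x,y)\le\nu_{L'}(x,y)$ for all distinct $x,y\in W$. If $\cC$ contains every graph obtained from $G'$ by attaching leaves to $W$ and adding isolated vertices, then $G\in\cC$.
\item If no $4$-cycle of $G$ has two vertices in $L$, and $G/L$ is safe, then $G$ is safe.
\item If $\cC$ contains all forests whose components have diameter at most four, then it contains all bipartite graphs without $4$-cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Add vertices of degree two to $L$ until $\nu_L$ and $\nu_{L'}$ agree off the diagonal. Add leaves to $L$ or $L'$ until they agree on the diagonal, and then isolated vertices until $|L|=|L'|$. By Lemma~\ref{lem:gram}, the enlargement of $G$ is generalized cospectral with a member of $\cC$. It contains $G$ as an induced subgraph.

(ii) Let $G^+$ be an extension of $G$. It has no new cycles, so $\nu_L\le1$ off the diagonal in $G^+$. Also $G^+/L$ is an extension of $G/L$. Apply (i) to $G^+$ and $G^+/L$.

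(iii) Apply (i) with $W$ and $L$ the two sides of $G$, and $G'$ the star with leaf set $W$.
\end{proof}

\begin{proposition}\label{prop:fold}
Let $\cC$ be an additive closed class for which some odd cycle is safe. Then $\cC$ contains all graphs of sufficiently large girth.
\end{proposition}

\begin{proof}
Let $C_{2h-1}$ be safe, where $h\ge2$. Every prime $\ell\ge4h+3$ gives a homomorphism $C_\ell\to C_{4h+3}$. By Lemmas~\ref{lem:span} and~\ref{lem:circular}, it therefore suffices to show that $\cC$ contains every graph $G$ without $4$-cycles that maps to $C_{4h+3}$. Call the fibers $V_0,\ldots,V_{4h+2}$ of this map \emph{layers}. By adding isolated vertices, we may assume that all layers are nonempty.

Let $L:=V_0\cup V_2\cup\cdots\cup V_{4h}$ and $W:=V(G)\setminus L$. Form $G'$ from $G-L$ by adding an independent set $L'$ consisting of the following vertices. For $1\le i\le h$, take a vertex $z_i$ in layer $4i-2$, adjacent to all of $V_{4i-3}\cup V_{4i-1}$. For every pair of distinct vertices $x,y\in W$ with a common neighbor $v\in L$ but no common neighbor $z_i$, take a vertex in the layer of $v$, adjacent to $x$ and $y$ only. Off the diagonal we have $\nu_L\le\nu_{L'}\le1$. By Lemma~\ref{lem:exchange}(i), it is enough to prove that $G'$ is safe.

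The edges of $G'$ still join consecutive layers, and layer $4i-2$ is now $\{z_i\}$. Moreover, $G'$ has no $4$-cycle. Such a cycle cannot avoid $L'$, and cannot meet it twice since $\nu_{L'}\le1$. If it met $L'$ once, its other three vertices would form a path $xwy$ in $G-L$. This path lies in $V_{4h+1}\cup V_{4h+2}$, where no $z_i$ has a neighbor. Then $x$ and $y$ would have a common neighbor in $L$, giving a $4$-cycle in $G$.

For $i=1,\ldots,h-1$ in turn, identify $V_{4i-1}\cup V_{4i+1}$ to one vertex $y_i$. The portion between $z_i$ and $z_{i+1}$ becomes the path $z_iy_iz_{i+1}$ with leaves at $y_i$, so no $4$-cycle is created. Finally, identify the union of layers $4h-2$, $4h$, $4h+2$ and $1$, which is independent, to one vertex $z$. The vertices of layers $4h-1$, $4h+1$ and $0$ become leaves or isolated vertices. The result is an extension of the cycle $z_1y_1\cdots z_{h-1}y_{h-1}z$ of length $2h-1$, so it is safe. Undoing the $h$ identifications by Lemma~\ref{lem:exchange}(ii) shows that $G'$ is safe.
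\end{proof}

\section{Invariants vanishing at large girth}

Fix $R\ge4$ and a $\Q$-linear map $\varphi:\mathbb S\to\Q$, and write $\varphi(Y)$ for $\varphi(s(Y))$. In this section we assume that
\begin{equation}\label{eq:vanish}
 \varphi(G)=0\quad\text{for every graph $G$ of girth greater than $R$.}
\end{equation}
Write $\varphi(p;q)=\varphi_1(p)+\varphi_2(q)$. Let $\mathcal M_n$ be the set of symmetric $n\times n$ matrices with nonnegative integer entries, and put
\[
 f(M):=\varphi_1\bigl((\tr M^r)_{r\ge0}\bigr)\qquad(M\in\mathcal M_n).
\]
The function $f$ depends only on the spectrum and is additive over direct sums.

\begin{lemma}\label{lem:difference}
Let $k:=R+1$. For all $B_0,\ldots,B_k\in\mathcal M_n$,
\begin{equation}\label{eq:difference}
 \sum_{S\subseteq\{1,\ldots,k\}}(-1)^{k-|S|}f\Bigl(B_0+\sum_{i\in S}B_i\Bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
Consider oriented multigraphs $Y$ whose edges have colors in $\{0,\ldots,k\}$. For $\mathbf d=(d_0,\ldots,d_k)\in\{1,2,3,4,6\}^{k+1}$, let $Y(\mathbf d)$ be the lift with fiber $\prod_i\Z_{d_i}$ in which each edge of color $i$ has the $i$-th unit vector $\varepsilon_i$ as its voltage. Define weights by
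\[
\begin{array}{c|rrrrr}
 d&1&2&3&4&6\\ \hline
 \omega_0(d)&1&-1&-1&0&1\\
 \omega_i(d),\ i\ge1&1&0&-1&-1&1
\end{array}
\]
and put
\[
 \Psi(Y):=\sum_{\mathbf d}\Bigl(\prod_{i=0}^k\omega_i(d_i)\Bigr)\varphi(Y(\mathbf d)).
\]
Note that
\begin{equation}\label{eq:degreezero}
 \sum_d d\,\omega_i(d)=0\qquad(1\le i\le k).
\end{equation}

We claim that $\Psi(Y)=0$ for every $Y$, and argue by downward induction on the girth $r$ of $Y$. For $r>R$, this follows from \eqref{eq:vanish} and Lemma~\ref{lem:girth}. Let $r\le R$. Take $\Gamma=\Z_{12}^{E(Y)}$, with $\alpha(e)$ the basis vector of $e$, and give each $Y_\Delta$ the orientation and colors inherited from $Y$. After pulling $\alpha$ back to $Y(\mathbf d)$, we have $Y(\mathbf d)_\Delta\cong Y_\Delta(\mathbf d)$. Lemma~\ref{lem:artin} thus gives
\[
 \Psi(Y)=\sum_{\Delta\text{ cyclic}}b_\Delta\Psi(Y_\Delta).
\]
Terms for which $Y_\Delta$ has girth greater than $r$ vanish by induction.

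For any other term, $\Delta$ contains the voltage $\gamma$ of an $r$-cycle of $Y$. Since $\gamma$ has a coordinate $\pm1$, it has order $12$. A cyclic subgroup of $\Gamma$ has order at most $12$, so $\Delta=\langle\gamma\rangle$. As $r<k$, some color $i\ge1$ is absent from the cycle. The sum $\lambda:\Gamma\to\Z_{12}$ of the coordinates of color $i$ therefore vanishes on $\Delta$. Since $d_i\mid12$, we may relabel the vertices of $Y_\Delta(\mathbf d)$ by
\[
 (v,x,y)\longmapsto\bigl(v,x,y-\lambda(x)\varepsilon_i\bigr),
 \qquad x\in\Gamma/\Delta,\quad y\in\textstyle\prod_j\Z_{d_j}.
\]
After this, the $i$-th coordinate of $y$ is constant along every edge. Hence $Y_\Delta(\mathbf d)$ consists of $d_i$ copies of a multigraph that does not depend on $d_i$. Summing over $d_i$ and using \eqref{eq:degreezero} gives $\Psi(Y_\Delta)=0$. This proves the claim.

Now let $Y$ have vertices $1,\ldots,n$, with $(B_i)_{uv}$ edges of color $i$ directed from $u$ to $v$ for each ordered pair $(u,v)$. If $\Pi_i$ is the permutation matrix of translation by $\varepsilon_i$, then
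\[
 A(Y(\mathbf d))=\sum_{i=0}^kB_i\otimes(\Pi_i+\Pi_i^\top).
\]
Its spectrum is the union of the spectra of the matrices $\sum_i\theta_iB_i$, where the $\theta_i$ range independently over the multisets $\Theta_{d_i}$, and $\Theta_d:=\{2\cos(2\pi h/d):0\le h<d\}$. Explicitly,
\begin{gather*}
 \Theta_1=\{2\},\qquad\Theta_2=\{2,-2\},\qquad\Theta_3=\{2,-1,-1\},\\
 \Theta_4=\{2,0,0,-2\},\qquad\Theta_6=\{2,1,1,-1,-1,-2\}.
\end{gather*}
As signed multisets, $\sum_d\omega_0(d)\Theta_d=\{1,1\}$, and $\sum_d\omega_i(d)\Theta_d=\{1,1\}-\{0,0\}$ for $i\ge1$. The contribution of $\varphi_1$ to $\Psi(Y)$ is therefore $2^{k+1}$ times the left side of \eqref{eq:difference}. The contribution of $\varphi_2$ is zero by \eqref{eq:degreezero}, because $q_j(Y(\mathbf d))=d_0\cdots d_k\,q_j(Y)$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:polynomial}
There are $a_0,\ldots,a_R\in\Q$ such that $f(M)=\sum_{j=0}^Ra_j\tr M^j$ for all $n$ and all $M\in\mathcal M_n$.
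\end{lemma}

\begin{proof}
Identify $\mathcal M_n$ with $\Z_{\ge0}^{n(n+1)/2}$. By Lemma~\ref{lem:difference}, all forward differences of $f$ of order $R+1$ vanish. Newton's interpolation formula shows that $f$ agrees on $\mathcal M_n$ with a rational polynomial $f_n$ of degree at most $R$. We regard $f_n$ as a function on real symmetric matrices.

Let $Q\in\mathrm{SO}(n)$ be rational and so close to $I$ that $Q^\top JQ$ has positive entries. Choose $b\ge1$ with $bQ$ integral. The symmetric matrices $M$ for which both $M$ and $Q^\top MQ$ have positive entries form a nonempty open cone. If $M$ lies in this cone and has entries in $b^2\Z$, then $M$ and $Q^\top MQ$ are cospectral members of $\mathcal M_n$, so
\begin{equation}\label{eq:invariance}
 f_n(Q^\top MQ)=f_n(M).
\end{equation}
The cone contains arbitrarily large boxes of such lattice points, so \eqref{eq:invariance} is a polynomial identity in $M$. By the Cayley transform, rational matrices are dense near $I$ in $\mathrm{SO}(n)$. Thus \eqref{eq:invariance} holds for all $Q$ in a neighborhood of $I$, and hence on the whole connected group $\mathrm{SO}(n)$.

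Additivity gives $f_n(\diag(x_1,\ldots,x_n))=\sum_if_1(x_i)$ for nonnegative integers $x_i$, and therefore for all real $x_i$. Diagonalizing $M$ by an element of $\mathrm{SO}(n)$, we obtain $f_n(M)=\tr f_1(M)$. The coefficients of $f_1$ are the required numbers.
\end{proof}

\begin{theorem}\label{thm:functional}
If $\varphi$ satisfies \eqref{eq:vanish}, then its restriction to graphs is a rational combination of $c_4$ and the parameters $p_j$ with $j$ odd and $3\le j\le R$.
\end{theorem}

\begin{proof}
Call a closed walk \emph{tree-like} if it can be reduced to a single vertex by repeatedly canceling an edge followed by its reverse. Let $t_j(G)$ count the tree-like closed walks of length $j$. A closed walk that is not tree-like traverses all edges of some cycle. Passing to a lift of degree $d$ multiplies every $t_j$ and every $q_j$ by $d$.

Given a graph $G$, take an iterated lift $\widetilde G$ of girth greater than $R$, with total degree $d$. Then $p_j(\widetilde G)=d\,t_j(G)$ for $j\le R$. By Lemma~\ref{lem:polynomial},
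\begin{equation}\label{eq:treelike}
 \varphi(G)=\varphi(G)-\frac1d\varphi(\widetilde G)=\sum_{j=0}^Ra_j\bigl(p_j(G)-t_j(G)\bigr).
\end{equation}
Here $p_j=t_j$ for $j\le2$, while $p_4-t_4=8c_4$, and $t_j=0$ for odd $j$. It remains to show that $a_{2h}=0$ for $h\ge3$.

For fixed $h\ge3$, the number $(p_{2h}-t_{2h})(S_n)$ has order of magnitude $n^h$ as $n\to\infty$. The $h$-cycles of $K_n$ give the lower bound. For the upper bound, a closed walk of length $2h$ in $S_n$ visits at most $h$ subdivision vertices. If it is not tree-like, the corresponding edges of $K_n$ form a connected graph with a cycle, which has at most $h$ vertices.

By \eqref{eq:subdivision} and \eqref{eq:vanish}, $\varphi(S_n)=0$ for all $n\ge3$. Since $S_n$ is bipartite and has no $4$-cycle, only the terms $j=2h\ge6$ survive in \eqref{eq:treelike}. They have distinct orders of growth, so all their coefficients vanish.
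\end{proof}

Let $\mathbb V_R\subseteq\mathbb S$ be the rational span of the vectors $s(G)$ with $G$ of girth greater than $R$. We view $c_4$ and $m_j$ as linear forms on $\mathbb S$, using \eqref{eq:c4}.

\begin{corollary}\label{cor:cycles}
A rational combination $v$ of vectors $s(G)$ of graphs lies in $\mathbb V_R$ if and only if $c_4(v)=0$ and $p_j(v)=0$ for all odd $j\le R$. In particular, for every graph $G$,
\begin{equation}\label{eq:cycles}
 2s(G)-\sum_{j\in\Lambda,\ j\le R}m_j(G)\,s(C_j)\in\mathbb V_R.
\end{equation}
\end{corollary}

\begin{proof}
These forms clearly vanish on $\mathbb V_R$. If $v\notin\mathbb V_R$, some linear map $\varphi:\mathbb S\to\Q$ vanishes on $\mathbb V_R$ but not at $v$. By Theorem~\ref{thm:functional}, one of the forms is then nonzero at $v$.

By Theorem~\ref{thm:cheb}, every $m_j$ with $j\in\Lambda$ and $j\le R$ vanishes on the vector in \eqref{eq:cycles}. These $m_j$ are related to $c_4,p_3,p_5,\ldots$ by an invertible triangular transformation, so the first assertion applies.
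\end{proof}

Taking $v=s(G)-s(H)$ and clearing denominators proves Theorem~\ref{thm:stable}.

\section{Classification of closed classes}

\begin{theorem}\label{thm:core}
Let $\cC$ be an additive closed class for which some odd cycle is safe. Then $\cC=\cZ_T$ for a finite set $T\subseteq\Lambda$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:fold}, there is $R\ge4$ such that $\cC$ contains all graphs of girth greater than $R$. Put $T:=\{j\in\Lambda:j\le R,\ C_j\notin\cC\}$.

If $G\in\cZ_T$, then by Theorem~\ref{thm:cheb} every cycle with a nonzero coefficient in \eqref{eq:cycles} belongs to $\cC$. Hence $G\in\cC$ by Lemma~\ref{lem:span}.

Conversely, let $G\in\cC$, and suppose that $m_i(G)>0$ for some $i\in T$. Since all $m_j(G)$ are nonnegative integers, the sum over $j$ in \eqref{eq:cycles} is $s(H)$ for a disjoint union of cycles $H$, one of whose components is $C_i$. Lemma~\ref{lem:span} gives $H\in\cC$, so $C_i\in\cC$, a contradiction. Thus $G\in\cZ_T$.
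\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:sufficient}, only necessity remains. The class $\cC:=\Forb(\cF)$ is additive.

(i) By hypothesis, $\cC$ contains all forests whose components have diameter at most four. Lemma~\ref{lem:exchange}(iii) shows that it contains all forests, so every member of $\cF$ has a cycle. An odd cycle longer than the order of every member of $\cF$ is then safe, and Theorem~\ref{thm:core} applies.

(ii) Now $\cC$ contains all disjoint unions of stars. Let $G$ be bipartite with sides $W$ and $L$, where $w:=|W|\ge1$. By adding vertices of degrees two and one to $L$, we can arrange that the $W\times L$ incidence matrix satisfies $NN^\top=aJ+bI$ with positive integers $a,b$. The enlarged graph has the same nonzero eigenvalues as $K_{1,aw+b}+(w-1)K_{1,b}$. The two graphs become cospectral when isolated vertices are added to one of them, so $G\in\cC$. Thus $\cC$ contains all bipartite graphs, and $\cF$ contains no tree. Part (i) gives $\cC=\cZ_T$, and $4\notin T$ because $C_4\in\cC$.
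\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}\textup{(i)}]
Suppose that $\cC:=\Forb(\cF)$ is closed. It is additive and contains all forests, and each of its members is safe.

If $\cC$ has a nonbipartite member, then it contains an odd cycle, so $\cC=\cZ_T$ with $T$ finite. Let $j\in T$ be odd, and let $i$ be odd with $3\le i<j$. The cycle $C_i$ with a leaf attached is not in $\cZ_j$. Hence $C_i\notin\cC$, that is, $i\in T$. The odd members of $T$ therefore form an initial segment of $3,5,\ldots$, as required.

Otherwise all members of $\cC$ are bipartite. By Lemma~\ref{lem:exchange}(iii), $\cC$ contains every bipartite graph without $4$-cycles, and we are done unless $C_4\in\cC$. In that case, let $G$ be any bipartite graph. Corollary~\ref{cor:cycles} gives $s(G)-c_4(G)s(C_4)\in\mathbb V_4$. The bipartite double $X\mapsto X\times K_2$ acts linearly on $s(X)$: it multiplies $p_r$ by $1+(-1)^r$ and $q_r$ by $2$. It doubles the vector of a bipartite graph, and sends graphs of girth greater than four to bipartite graphs without $4$-cycles. Applying it to the last relation and using Lemma~\ref{lem:span}, we get $G\in\cC$.
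\end{proof}

Call a unicyclic graph \emph{triangular} if its cycle is a triangle. In the next result, $\cC$ need not be additive.

\begin{corollary}\label{cor:universal}
A closed class $\cC$ is the class of all graphs if either of the following holds.
\begin{enumerate}
\item For some graph $D$ with a $4$-cycle, $\cC$ contains all disjoint unions of trees, triangular unicyclic graphs, and copies of $D$.
\item $\cC$ contains every graph from which at most one vertex can be deleted to leave a forest.
\end{enumerate}
In particular, this is so if $\cC$ contains all outerplanar chordal graphs.
\end{corollary}

\begin{proof}
(i) Let $\cC_0$ consist of the graphs reachable from these unions by repeatedly passing to an induced subgraph or to a generalized cospectral graph. Then $\cC_0$ is closed and $\cC_0\subseteq\cC$. It is additive, since both operations can be performed on one summand of a disjoint union. As $C_3$ is safe for $\cC_0$, Theorem~\ref{thm:core} gives $\cC_0=\cZ_T$. A triangle with a leaf attached lies in no $\cZ_j$ with $j$ odd, and $D\notin\cZ_4$. Hence $T=\emptyset$.

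(ii) Let $G$ be a disjoint union of trees and unicyclic graphs, not a forest, and let $L$ contain one vertex from each cycle. In any extension of $G/L$, all cycles pass through the identified vertex. So $G/L$ is safe, and $G\in\cC$ by Lemma~\ref{lem:exchange}(ii). Now (i) holds with $D=C_4$.

The final assertion is (i) with $D=K_4-e$.
\end{proof}

\section{One forbidden graph and the extremality of split graphs}

The claw-free, $P_4$-free and bull-free graphs are among the examples considered in \cite{WangTang}, and we claim no novelty for these individual cases. The proof below treats them by examples that can be checked by hand. The \emph{paw} is a triangle with one leaf attached, and the \emph{bull} is a triangle with a leaf attached to each of two vertices.

\begin{proof}[Proof of Theorem~\ref{thm:second}\textup{(ii)}]
Note that $\Forb(H)$ is closed if and only if $\Forb(\overline H)$ is. The numbers of induced copies of $K_1$, $K_2$, $K_3$ and $P_3$ are $p_0$, $p_2/2$, $p_3/6$ and $(q_2-q_1-p_3)/2$. This settles the case of at most three vertices.

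Suppose that $H$ has $n\ge4$ vertices and that $\Forb(H)$ is closed. We claim that
\begin{equation}\label{eq:shape}
 \text{if $H$ is connected, then it is a tree or a triangular unicyclic graph.}
\end{equation}
Indeed, otherwise Corollary~\ref{cor:universal}(i) would apply to $\Forb(H)$, with $D\in\{C_4,K_4-e\}$ different from $H$.

We may assume that $H$ is connected. If $\overline H$ is connected too, then \eqref{eq:shape} applies to both, so $\binom n2\le2n$ and $n\le5$. For $n=4$ we get $H=P_4$. For $n=5$ both graphs are triangular unicyclic. Apart from the bull, there are two such graphs of order five; one has a disconnected complement, and the complement of the other contains $C_4$. So $H$ is the bull.

If $\overline H$ is disconnected, then $H$ has a spanning complete bipartite subgraph. Having no $4$-cycle, $H$ has a dominating vertex. By \eqref{eq:shape}, it is $K_{1,n-1}$ or $K_1\vee H'$ with $H':=K_2+(n-3)K_1$. We now exclude each remaining possibility.

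\emph{Stars.} The graph $S_{n-1}$ has maximum degree $n-2$, whereas $T_{n-1}$ contains an induced $K_{1,n-1}$. So \eqref{eq:subdivision} excludes $H=K_{1,n-1}$.

\emph{The graphs $K_1\vee H'$ with $n\ge5$.} A graph $G$ lies in $\Forb(H')$ exactly when $K_1\vee G$ lies in $\Forb(H)$. Also $G\sim G'$ implies $K_1\vee G\sim K_1\vee G'$, as one sees by taking complements. Hence $\Forb(H')$ is closed, and so is $\Forb(\overline{H'})$. But $\overline{H'}=K_{n-1}-e$ violates \eqref{eq:shape}.

\emph{The paw and the bull.} The $4$-regular graphs
\[
 2K_{2,2,2}+(K_5\times K_2)\qquad\text{and}\qquad(K_3\,\square\,K_3)+K_5+K_{4,4}
\]
both have spectrum $4^{3},1^{4},0^{6},(-1)^{4},(-2)^{4},-4$, where exponents are multiplicities. Being regular, they are generalized cospectral. The first has no induced paw, and hence no induced bull. In the Cartesian product $K_3\,\square\,K_3$, the vertices $(1,1),(1,2),(1,3),(2,1),(3,2)$ induce a bull, which contains an induced paw.

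\emph{The path $P_4$.} The graphs
\[
 3C_4+(3K_2\vee3K_2)\qquad\text{and}\qquad2C_6+\bigl(5K_1\vee(C_3+C_4)\bigr)
\]
both have spectrum $7,2^{3},1^{4},0^{6},(-1)^{6},(-2)^{3},-5$. Each is the union of a $2$-regular and a $7$-regular graph of order $12$, so $q_r=12(2^r+7^r)$ for both. Only the second contains an induced $P_4$.
\end{proof}

Let $\mathcal H(a,b)$ be the class of graphs whose vertices can be partitioned into $a$ independent sets and $b$ cliques, some possibly empty. Thus $\mathcal H(1,1)$ is the class of split graphs. We need the following theorem \cite{Alekseev,BollobasThomason}.

\begin{theorem}[Alekseev; Bollob\'as--Thomason]\label{thm:ABT}
Let $\cC$ be a hereditary class that contains arbitrarily large graphs but not all graphs. Let $r$ be the largest value of $a+b$ with $\mathcal H(a,b)\subseteq\cC$. Then $\cC$ has $2^{(1-1/r+o(1))n^2/2}$ members with vertex set $\{1,\ldots,n\}$.
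\end{theorem}

\begin{corollary}\label{cor:partition}
A closed class containing $\mathcal H(a,b)$ with $a+b\ge3$ contains all graphs. Consequently, $\mathcal H(a,b)$ is closed if and only if $a+b\le2$.
\end{corollary}

\begin{proof}
The complements of the members of a closed class form a closed class, so we may assume $a\ge b$. Then $a\ge2$. Two independent sets accommodate a forest, and a third part accommodates one further vertex. So Corollary~\ref{cor:universal}(ii) applies. Since $(b+1)K_{a+1}\notin\mathcal H(a,b)$, the class $\mathcal H(a,b)$ itself is not closed.

Conversely, the spectrum recognizes edgeless and bipartite graphs, so the generalized spectrum also recognizes their complements. The split graphs are closed by \cite{Li}.
\end{proof}

Thus $r\le2$ in Theorem~\ref{thm:ABT} for every proper closed class. This proves Theorem~\ref{thm:second}(iii).

\begin{remark}
Each class in Theorem~\ref{thm:main} is the zero set of the nonnegative parameter $\sum_{j\in T}m_j$, which is a linear combination of traces of words in $A(G)$ and $A(\overline G)$. In the range of that theorem, closedness therefore always has a linear certificate. By contrast, no nonzero parameter of this kind vanishes on all split graphs \cite{Li}.

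Neither hypothesis on the members of $\cF$ in Theorem~\ref{thm:main}(i) can simply be dropped. The class $\Forb(P_3)$ is closed. So is the class of graphs with at most one triangle, which has finitely many minimal forbidden graphs, all with cycles. Neither class is of the form $\cZ_T$. For families of several graphs that include a disconnected graph or a tree of diameter at most four, Corollary~\ref{cor:universal} gives necessary conditions, but Problem~\ref{prob} remains open in general.
\end{remark}

\end{document}
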